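\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\EQ}{\mathbb{E}_{\mathbb{Q}}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\dM}{d_{\mathbb{M}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Pr}{\mathbb{P}}

\begin{document}

\title[Speed, volume growth, and rank]{Speed, volume growth, and the rank of a symmetric space}
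\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benjamini, Paquette and Pfeffer proved that a stationary random graph with anchored expansion and at most exponential growth has positive speed, and asked whether the growth hypothesis is needed. We show that in general it cannot be weakened at all, but that in negative curvature both hypotheses can be dropped. Every connected invariant random graph of finite mean degree in a rank one symmetric space of noncompact type has positive speed, and no invariant graph of finite mean degree, however long its edges, makes typical distances sublinear. Both statements fail in every symmetric space of higher rank. The rank one result comes from a theorem on invariant graphs over acylindrically hyperbolic groups. Its proof combines quasi-cocycles, von Neumann dimension, and a martingale construction from discrepancy theory.
\end{abstract}

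\maketitle

\section{Introduction}

Let $(G,\rho)$ be a random rooted graph, connected and locally finite, and let $X_0=\rho,X_1,X_2,\dots$ be simple random walk on it. The graph is \emph{stationary} if $(G,X_1)$ has the law of $(G,X_0)$, and \emph{reversible} if also $(G,X_1,X_0)$ has the law of $(G,X_0,X_1)$. Reversible graphs are exactly the unimodular graphs of finite expected degree, biased by the degree of the root \cite{AL,BC}. On a stationary graph the subadditive ergodic theorem provides the \emph{speed}
\[
s=\lim_{n\to\infty}\frac{d_G(X_0,X_n)}{n},
\]
where $d_G$ is the graph metric.

For a finite set $S$ of vertices, write $\Vol(S)$ for the sum of its degrees and $\partial S$ for the set of edges leaving it. The graph has \emph{anchored expansion} if $|\partial S|/\Vol(S)$ is bounded below over finite connected sets containing $\rho$. Vir\'ag \cite{Virag} showed that anchored expansion and bounded degrees force the walk to escape linearly. Benjamini, Paquette and Pfeffer \cite{BPP} proved that $s>0$ on any stationary graph with anchored expansion whose balls satisfy
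\begin{equation}\label{eq:growth}
\limsup_{r\to\infty}|B(\rho,r)|^{1/r}<\infty .
\end{equation}
Their proof, like those of the related criteria in \cite{BLS,AL,Paquette}, weighs exponential decay of a heat kernel against the number of vertices in a ball. They asked whether \eqref{eq:growth} can be weakened or removed. It cannot, even if anchored expansion is replaced by a uniform isoperimetric inequality.

\begin{theorem}\label{thm:example}
Let $\omega:\N\to(0,\infty)$ tend to infinity. There is a reversible random graph with $s=0$ almost surely and $|\partial S|\ge\Vol(S)/7$ for every finite $S$. It can be chosen to have either one of the following properties, almost surely:
\begin{enumerate}
\item $|B(\rho,r)|\le\omega(r)^r$ for all large $r$;
\item $d_G(X_0,X_n)\le\omega(n)$ for all large $n$.
\end{enumerate}
\end{theorem}

So once \eqref{eq:growth} is given up, expansion no longer governs the speed. The rest of the paper is about what does. A first answer comes from harmonic functions of finite Dirichlet energy.

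\begin{theorem}\label{thm:betti}
Let $(G,\rho)$ be an infinite unimodular random graph with $\E\deg\rho<\infty$, and let $\mathfrak F$ be its free uniform spanning forest. Under the degree-biased law $\Q$,
\[
\EQ\, s\ \ge\ \frac{\E\deg_{\mathfrak F}\rho-2}{\E\deg\rho}.
\]
Moreover, $s>0$ almost surely on the event that $G$ has a nonconstant harmonic function of finite Dirichlet energy.
\end{theorem}

The numerator is twice the first $\ell^2$-Betti number, and equality holds for trees \cite{AL}. By the dichotomy theorem of \cite{AHNR}, Theorem~\ref{thm:betti} gives positive speed on every ergodic, invariantly nonamenable, unimodular planar map of finite expected degree. It says nothing in hyperbolic space of dimension three or more, where the Betti number vanishes. Our main results do not need it to be positive.

\subsection*{Invariant graphs in symmetric spaces}

Let $\M$ be a Riemannian symmetric space of noncompact type, and let $\Isom^\circ(\M)$ be the identity component of its isometry group. An \emph{invariant graph} in $\M$ is a random graph without isolated vertices, whose vertices form a locally finite subset of $\M$, and whose law is invariant under $\Isom^\circ(\M)$. It has \emph{finite mean degree} if the expected sum of the degrees of the vertices in a unit ball is finite. We assume nothing about the lengths of the edges, higher moments of the degrees, or independence.

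We also measure how much the graph shortens distances. Suppose one may move through $\M$ at unit speed, and may cross any edge of $G$ in unit time. Let $T(x,y)\le\dM(x,y)$ be the infimum of the times needed to get from $x$ to $y$. For a unit speed geodesic $(x_t)$, the \emph{time constant}
\[
\mu=\lim_{t\to\infty}\frac{T(x_0,x_t)}{t}
\]
exists almost surely and in $L^1$, again by the subadditive ergodic theorem.

\begin{theorem}\label{thm:main}
Let $\M$ be a symmetric space of noncompact type.
\begin{enumerate}
\item If $\M$ has rank one, then every invariant graph in $\M$ of finite mean degree has $\mu>0$ almost surely. If the graph is nonempty and connected, then also $s>0$ almost surely.
\item If $\M$ has rank at least two, then there is a connected invariant graph in $\M$ of finite mean degree with $s=0$ almost surely, and with $\mu=0$ almost surely for each geodesic.
\end{enumerate}
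\end{theorem}

In $\R^d$, invariant graphs of finite mean degree can have polylogarithmic or doubly logarithmic distances \cite{Biskup,DHH}. Part (1) says that hyperbolic space contains no such small worlds. Finite mean degree cannot be relaxed to local finiteness in this statement (Remark~\ref{rem:sharp}).

Part (1) is deduced from a theorem about groups. A \emph{graph over} a countable group $\Gamma$ is a graph whose vertex set is contained in $\Gamma\times\N$. For a vertex $x=(\gamma,j)$ we put $\bar x=\gamma$, and $\Gamma$ acts by left multiplication on this coordinate. A random graph over $\Gamma$ with invariant law has \emph{finite mean degree} if $\E\sum_{\bar x=e}\deg x<\infty$.

\begin{theorem}\label{thm:group}
Let $\Gamma$ be a countable acylindrically hyperbolic group, and let $H\subset G$ be random graphs over $\Gamma$ whose joint law is invariant. Suppose that $G$ has finite mean degree, and that $H$ is almost surely connected with at least one edge. Then simple random walk $(X_n)$ on $H$ satisfies
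\[
\lim_{n\to\infty}\frac{d_G(X_0,X_n)}{n}>0\qquad\text{almost surely.}
\]
\end{theorem}

Acylindrically hyperbolic groups include the non-elementary hyperbolic groups, all but finitely many mapping class groups of punctured surfaces, and $\operatorname{Out}(F_n)$ for $n\ge2$; see \cite{Osin}.

\subsection*{Discussion}

Positive speed for the Poisson--Delaunay graph was proved in \cite{BPP} for the hyperbolic plane, and by Paquette \cite{Paquette} for all symmetric spaces of noncompact type. Its low intensity asymptotics are found in \cite{CLP}, and singularity of its harmonic measure in real hyperbolic space was recently proved in \cite{Sakamoto}. Paquette also treated the Delaunay graphs of general invariant point processes, which he calls distributional lattices. For those he obtained positive speed in the metric of $\M$. The graph metric required \eqref{eq:growth}, which he verified for Poisson points. Theorem~\ref{thm:main} gives positive speed in the graph metric for every distributional lattice in rank one. To our knowledge, no earlier result gives positive speed for all invariant graphs in hyperbolic space without a hypothesis that controls their growth.

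The proof of Theorem~\ref{thm:group} is easiest to describe when $\Gamma$ is free. Each pair of vertices $x,y$ then determines a vector $c(x,y)$, the signed indicator of the tree geodesic from $\bar x$ to $\bar y$, and these vectors add along paths. The long edges of $G$ are rare, so their vectors span a subspace $K$ of small von Neumann dimension. Projecting away from $K$ makes long edges useless as shortcuts, yet barely changes the vector of a typical walk.

In general the vectors only add up to an error of bounded $\ell^1$ norm, and a path with $j$ edges accumulates $j$ errors. Orthogonal projection is then too crude. We need a test function that is orthogonal to $K$, correlates with the walk, and is \emph{bounded}. We build one by following the walk and freezing each coordinate when it gets large.

Several ingredients are borrowed. Quasi-cocycles with values in $\ell^p(\Gamma)$ as a measurable trace of negative curvature go back to Mineyev, Monod and Shalom \cite{MMS}, and we use those of Hull and Osin \cite{HO}. Bounding a dimension by a density of edges is the basic step in Gaboriau's comparison of cost and $\ell^2$-Betti numbers \cite{Gaboriau}; Thom \cite{Thom} applied dimension theory to quasi-cocycles. Martingale approximation was applied to quasimorphisms by Bj\"orklund and Hartnick \cite{BH}. Freezing coordinates is the idea of the edge walk of Lovett and Meka \cite{LM}. Lemma~\ref{lem:prune} is the pruning argument of Benjamini, Lyons and Schramm \cite{BLS}. The higher rank example rests on the sparseness of low intensity Poisson--Voronoi adjacencies, discovered by Fr\k{a}czyk, Mellick and Wilkens \cite{FMW}; criteria of this kind in terms of volumes of balls appear in \cite{BB}.

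\subsection*{Open questions}

The proof of Theorem~\ref{thm:group} is by contradiction, and we state no explicit lower bound for the speed. It also uses reversibility throughout. We do not address the question in \cite{BPP} about heat kernel bounds.

The graph in Theorem~\ref{thm:main}(2) is not a Delaunay graph, which leaves the following open.

\begin{question}
Does every distributional lattice in a higher rank symmetric space of noncompact type have positive speed in its graph metric?
\end{question}

By Theorem~\ref{thm:betti}, zero speed forces the first $\ell^2$-Betti number to vanish.

\begin{question}
Does an infinite unimodular random graph with finite expected degree and zero speed have cost one?
\end{question}

\section{Speed}

We will use the following zero--one law several times. Let $u(x)$ be the probability, given the graph, that the walk from $x$ has zero speed. Then $u(X_n)$ is a bounded martingale which converges to $\one\{s=0\}$. It is also stationary, and hence constant. So on a connected graph $u$ is identically $0$ or identically $1$. The event $\{s=0\}$ is therefore determined by the unrooted graph, and conditioning on it preserves stationarity and reversibility.

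\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $\mathbb T$ be the $3$-regular tree, and let $\ell_0\le\ell_1\le\cdots$ be positive integers tending to infinity. Put $b_k=3(2^{\ell_k}-1)$, the number of vertices at distance between $1$ and $\ell_k$ from a vertex of $\mathbb T$. Let $\mathbb C$ be the one-ended tree with levels $0,1,2,\dots$ in which every vertex has one parent on the next level, and a vertex of level $k\ge1$ has $b_k$ children. The graph $G$ has vertex set $\mathbb C\times\mathbb T$, and the level of $(c,t)$ is that of $c$. There are two kinds of edges:
\begin{itemize}
\item vertical edges, from $(c,t)$ to $(c',t)$ when $c$ and $c'$ are adjacent in $\mathbb C$;
\item horizontal edges, from $(c,t)$ to $(c,t')$ when $1\le d_{\mathbb T}(t,t')\le\ell_{\lev(c)}$.
\end{itemize}
The degree at level $k$ is $\Delta_k=2b_k+1$, except that $\Delta_0=b_0+1$.

The level of the walk is a birth and death chain with reversible probability measure $\pi_k\propto\Delta_k/(b_1\cdots b_k)$. The automorphisms of $G$ act transitively on each level and on the vertical edges between two given levels, and can reverse any horizontal edge. So $G$ is reversible when the level of the root has law $\pi$.

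For the isoperimetric inequality, fix an end of $\mathbb T$ and the associated height function. Direct each horizontal edge downwards, leaving it undirected if its ends have equal height. Two thirds of every sphere in $\mathbb T$ consists of descendants of its center. So at a vertex of level $k$ the outgoing edges outnumber the incoming ones by at least $b_k/3\ge\Delta_k/7$. Summing over $S$, the edges inside $S$ cancel, and we get $|\partial S|\ge\Vol(S)/7$.

Let $M_n$ be the highest level visited by time $n$. For $m\ge M_n$, the $\mathbb C$-coordinates of $X_0$ and $X_n$ have the same ancestor at level $m$. Climbing to that level, moving horizontally and descending gives
\begin{equation}\label{eq:climb}
d_G(X_0,X_n)\le 2m+1+\frac1{\ell_m}\sum_{t<n}\ell_{\lev(X_t)} .
\end{equation}
Take $m=M_n$. Almost surely $M_n\to\infty$, and $M_n=o(n)$ because $\pi$ has finite mean. For each fixed $j$, the times spent at levels at most $j$ contribute $o(n)$ to \eqref{eq:climb}, and every other time contributes at most $1$. By the ergodic theorem $s\le\sum_{k>j}\pi_k$ for all $j$, so $s=0$.

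For (1), we have $|B(\rho,r)|\le(2b_{2r}+2)^r$ once $r\ge\lev(\rho)$, and it suffices to let $\ell_k$ grow slowly.

For (2), put $n_k=\lfloor b_k/k^2\rfloor$ for $k\ge1$. Let $\ell_k$ grow so fast that $n_k$ is positive and increasing, $\ell_{k+1}\ge n_k\ell_k$, and $\omega(n)\ge2k+6$ for all $n\ge n_k$. As $\sum_{j>k}\pi_j=O(1/b_k)$, stationarity gives $\Pr(M_{n_k}>k)=O(k^{-2})$. So almost surely $M_{n_k}\le k$ for all large $k$, and then \eqref{eq:climb} with $m=k+1$ gives $d_G(X_0,X_n)\le2k+4$ for $n\le n_k$. This is at most $\omega(n)$ when $n_{k-1}<n\le n_k$.
\end{proof}

The next proof is a short martingale computation, and is the model for Section~\ref{sec:curv}.

\begin{proof}[Proof of Theorem~\ref{thm:betti}]
We work in the Hilbert space of antisymmetric square-summable functions on the oriented edges of $G$, in which each oriented edge $xy$ gives a unit vector $\chi^{xy}=-\chi^{yx}$. Let $\Theta$ be the projection onto the orthogonal complement of all stars $\sum_{y\sim x}\chi^{xy}$ and all cycles. Its range is the space of gradients of harmonic functions of finite energy, and $\|\Theta\chi^{xy}\|^2$ is the difference between the probabilities that $xy$ lies in the free and in the wired uniform spanning forest \cite[Chapters 9 and 10]{LP}. The wired forest has expected degree $2$ \cite{AL}, so
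\[
\sigma^2:=\EQ\|\Theta\chi^{X_0X_1}\|^2=\frac{\E\deg_{\mathfrak F}\rho-2}{\E\deg\rho}.
\]
Put $S_n=\Theta\sum_{t<n}\chi^{X_tX_{t+1}}$. Since $\Theta$ kills stars, $S_n$ is a martingale given $G$, and $\EQ\|S_n\|^2=n\sigma^2$. Since $\Theta$ kills cycles, the path of the walk can be replaced by a geodesic in the definition of $S_n$, so $\|S_n\|^2\le d_G(X_0,X_n)$. Hence $\EQ\, s\ge\sigma^2$.

For the last claim, suppose that with positive probability $s=0$ and $\Theta\ne0$, and condition on this event. Then $\sigma^2=0$. By unimodularity $\Theta\chi^{xy}=0$ for every edge almost surely, which is a contradiction.
\end{proof}

\section{Graphs over negatively curved groups}\label{sec:curv}

Throughout this section $\|\cdot\|$ is the $\ell^2$ norm, and $\Gamma$ acts on functions on $\Gamma$ by left translation. By a \emph{quasi-cocycle} we mean a map $q:\Gamma\to\ell^1(\Gamma)$ with $q(g^{-1})=-g^{-1}q(g)$ and
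\[
D:=\sup_{g,h\in\Gamma}\|q(gh)-q(g)-g\,q(h)\|_1<\infty .
\]
Theorem~\ref{thm:group} comes from the following obstruction to zero speed.

\begin{proposition}\label{prop:key}
Let $\Gamma$ be a countable nonamenable group, and let $H\subset G$ satisfy the hypotheses of Theorem~\ref{thm:group}. If $d_G(X_0,X_n)/n\to0$ with positive probability, then no quasi-cocycle $q$ and element $g\in\Gamma$ satisfy $\|q(g^n)\|\to\infty$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:group} from Proposition~\ref{prop:key}]
The limit exists by the subadditive ergodic theorem (see Section~\ref{sec:prelim}). An acylindrically hyperbolic group is nonamenable and has an infinite, virtually cyclic, hyperbolically embedded subgroup $E$ \cite{DGO,Osin}. The only property of such subgroups that we need is \cite[Theorem 1.4]{HO}: if $V$ is a normed $\Gamma$-module and $U$ an $E$-submodule, then every antisymmetric quasi-cocycle $E\to U$ extends to an antisymmetric quasi-cocycle $\Gamma\to V$. We apply it with $U=\ell^1(E)$ and $V=\ell^1(\Gamma)$.

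The group $E$ acts properly and cocompactly on $\R$ by isometries. Let $E^+=\{h\in E:h^{-1}\cdot0\ge0\}$ and $q(h)=\one_{hE^+}-\one_{E^+}$. By properness $q(h)$ has finite support, and $q$ is an exact cocycle on $E$. An element $g\in E$ of infinite order acts as a translation, so $g^nE^+\triangle E^+$ contains $n$ powers of $g$ and $\|q(g^n)\|\ge\sqrt n$. Now extend $q$ to $\Gamma$ and apply the proposition.
\end{proof}

The rest of the section proves Proposition~\ref{prop:key}. Fix a quasi-cocycle $q$, and for vertices $x,y$ put
\[
c(x,y)=\bar x\,q(\bar x^{-1}\bar y)\in\ell^1(\Gamma).
\]
Then $c(\gamma x,\gamma y)=\gamma c(x,y)$, $c(y,x)=-c(x,y)$, and
\begin{equation}\label{eq:defect}
\|c(x,z)-c(x,y)-c(y,z)\|_1\le D .
\end{equation}

\subsection{Preliminaries}\label{sec:prelim}

The \emph{configuration} consists of $G$, $H$, and any further random objects whose law is jointly invariant with them. A function of the configuration and some vertices is \emph{invariant} if it is unchanged when $\Gamma$ translates all of its arguments. A function with values in $\ell^2(\Gamma)$ is \emph{equivariant} if it commutes with these translations. For invariant $f\ge0$ we have the mass transport principle
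\[
\E\sum_{\bar x=e}\sum_yf(x,y)=\E\sum_{\bar y=e}\sum_xf(x,y),
\]
in which $x$ and $y$ may each range over vertices or over elements of $\Gamma$.

Let $A$ be an invariant random set of vertices of $H$, nonempty with positive probability. Its \emph{rooted law} $\Q$ is the law of a configuration with a root $Y_0\in A$, defined by
\[
\EQ F(Y_0)=\frac1Z\,\E\sum_{x\in A,\ \bar x=e}\deg_H(x)F(x),
\]
where $Z$ is the normalizing constant. An invariant property that holds $\Q$-almost surely at the root holds almost surely at every vertex of $A$. Given an invariant Markov kernel on $A$ that is reversible with respect to $\deg_H$, we run it forwards and, independently, backwards from the root. By mass transport, the law of any invariant function of the resulting path is unchanged when time is shifted or reversed.

With $A=V(H)$ this makes simple random walk on $H$ stationary, so the limit in Theorem~\ref{thm:group} exists. By the zero--one law of Section 2 we may condition on the invariant event that the limit vanishes. \emph{From now on we assume that $d_G(X_0,X_n)/n\to0$ almost surely.}

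We first pass to a chain with a spectral gap. Write $e(W,W')$ for the number of edges of $H$ between $W$ and $W'$.

\begin{lemma}\label{lem:prune}
There are $h>0$ and an invariant random set $A\subset V(H)$, nonempty with positive probability, such that $e(W,A\setminus W)\ge h\Vol_H(W)$ for all finite $W\subset A$.
\end{lemma}

\begin{proof}
Fix $h>0$ and let $A_0=V(H)$. Given $A_n$, perform an independent site percolation of density $1/2$ on $A_n$. Delete every finite cluster $W$ with $e(W,A_n\setminus W)<h\Vol_H(W)$, and call what remains $A_{n+1}$. Let $A=\bigcap_nA_n$. A finite connected $W\subset A$ violating the inequality would almost surely be a cluster in some round after its neighborhood has stabilized, and would be deleted. So the inequality holds for connected $W$, and hence for all finite $W$.

Suppose that $A$ is almost surely empty for every $h$. The deleted clusters then form an invariant partition of $V(H)$ into finite classes. An edge between two classes is counted in $e(W,A_n\setminus W)$ for the class $W$ that was deleted first. By mass transport, the expected number of such edges at vertices over $e$ is at most $2h\,\E\sum_{\bar x=e}\deg_Hx$.

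Enumerate $\Gamma=\{g_1,g_2,\dots\}$, and let $r(\gamma)$ be the first vertex of $H$ over $\gamma g_i$, with $i$ minimal. Let $\nu_\gamma$ be the image in $\Gamma$ of the uniform measure on the class of $r(\gamma)$. Then $\E\nu_\gamma=\gamma\,\E\nu_e$. The vertices $r(e)$ and $r(\gamma)$ are joined by a finite path in $H$, so they lie in the same class with probability tending to $1$ as $h\to0$. Thus $\|\gamma\,\E\nu_e-\E\nu_e\|_1\to0$ for every $\gamma$. This is Reiter's condition for amenability, a contradiction.
\end{proof}

Fix $h$ and $A$ as in the lemma, and let $\Q$ be the rooted law of $A$. By Poincar\'e recurrence, the walk on $H$ started in $A$ returns to $A$ infinitely often. Let $P_A$ be the kernel of its successive visits, and let $(Y_n)$ be the chain with kernel $P=(I+P_A)/2$. It is irreducible, and reversible with respect to $\deg_H$. Since $\deg_H(x)P_A(x,y)\ge1$ for neighbors $x,y\in A$, Cheeger's inequality gives
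\begin{equation}\label{eq:gap}
\|P\|_{\ell^2(A,\deg_H)}\le\varrho:=1-h^2/4<1 .
\end{equation}
By Kac's formula the return time to $A$ is integrable. So zero speed and the subadditive ergodic theorem give
\begin{equation}\label{eq:zero}
\EQ\, d_G(Y_0,Y_1)<\infty,\qquad\EQ\, d_G(Y_0,Y_n)=o(n).
\end{equation}

A \emph{field} is an equivariant function $\psi(x)$ of the configuration and a vertex $x\in A$, with values in $\ell^2(\Gamma)$ or $\ell^2(\Gamma\times\Gamma)$. Put $\|\psi\|_\Q^2=\EQ\|\psi(Y_0)\|^2$ and $P\psi(x)=\sum_yP(x,y)\psi(y)$.

\begin{lemma}\label{lem:decorrelate}
\begin{enumerate}
\item Every field satisfies $\|P\psi\|_\Q\le\varrho\|\psi\|_\Q$.
\item Let $\xi,\xi'\in\ell^2(\Gamma)$ each have norm $0$ or $1$. Suppose that $\xi$ is an equivariant function of the configuration and $(Y_t)_{t\le0}$, and that $\xi'$ is an equivariant function of the configuration and $(Y_t)_{t\ge j}$, where $j\ge0$. Then
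\[
\EQ\ip\xi{\xi'}^2\le\varrho^j\sqrt{\Q(\xi\ne0)\,\Q(\xi'\ne0)} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The group $\Gamma$ acts freely on the index set $\Gamma$ or $\Gamma\times\Gamma$. Let $I$ be a set of orbit representatives. By mass transport,
\[
Z\|\psi\|_\Q^2=\sum_{i\in I}\E\sum_{x\in A}\deg_H(x)\,\psi(x)(i)^2 ,
\]
and (1) follows by applying \eqref{eq:gap} to each function $x\mapsto\psi(x)(i)$.

For (2), write $\ip\xi{\xi'}^2=\ip{\xi\otimes\xi}{\xi'\otimes\xi'}$. Let $\psi(x)$ be the mean of $\xi\otimes\xi$ given the configuration and $Y_0=x$. Let $\psi'(x)$ be the mean of $\xi'\otimes\xi'$ given the configuration and $Y_j=x$. By the Markov property the expectation in (2) equals $\EQ\ip{\psi(Y_0)}{P^j\psi'(Y_0)}$. Now use (1), with $\|\psi\|_\Q^2\le\Q(\xi\ne0)$ and $\|\psi'\|_\Q^2\le\Q(\xi'\ne0)$.
\end{proof}

\subsection{Removing the long edges}

Call an oriented edge $xy$ of $G$ \emph{$L$-long} if $\|c(x,y)\|_1>L$. Let $K_L\subset\ell^2(\Gamma)$ be the closed span of the vectors $c(x,y)$ of the $L$-long edges, and let $\Theta_L$ be the orthogonal projection onto $K_L$. Applying \eqref{eq:defect} along a geodesic of $G$, we see that any $c(x,y)$ is within $\ell^1$ distance $(L+D)\,d_G(x,y)$ of $K_L$. Hence
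\begin{equation}\label{eq:lip}
\begin{aligned}
\|(I-\Theta_L)c(x,y)\|&\le(L+D)\,d_G(x,y),\\
|\ip\varphi{c(x,y)}|&\le(L+D)\,d_G(x,y)\,\|\varphi\|_\infty\qquad\text{for }\varphi\in K_L^\perp .
\end{aligned}
\end{equation}
The next lemma is where the mean degree of $G$ enters.

\begin{lemma}\label{lem:long}
Almost surely, $\Theta_Lf\to0$ as $L\to\infty$ for every $f\in\ell^2(\Gamma)$.
\end{lemma}

\begin{proof}
Let $\alpha_L$ be the expected number of $L$-long edges that start over $e$. Finite mean degree gives $\alpha_L\to0$. Define an operator $\mathsf T$ on finitely supported functions on the $L$-long edges by $\mathsf T\delta_{xy}=c(x,y)/\|c(x,y)\|_1$. By mass transport, $\E\sum_{xy}|\mathsf T\delta_{xy}(e)|=\alpha_L<\infty$. So almost surely every $\delta_\gamma$ lies in the domain of $\mathsf T^*$, and $\mathsf T$ is closable.

Let $\mathsf U$ be the partial isometry in the polar decomposition of the closure of $\mathsf T$. It is equivariant, and $\mathsf U\mathsf U^*=\Theta_L$. By mass transport again,
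\[
\E\|\Theta_L\delta_e\|^2=\E\sum_{xy}\ip{\mathsf U\delta_{xy}}{\delta_e}^2=\E\sum_{xy:\ \bar x=e}\|\mathsf U\delta_{xy}\|^2\le\alpha_L .
\]
The projections $\Theta_L$ decrease with $L$. So almost surely $\Theta_L\delta_\gamma\to0$ for every $\gamma$, which suffices.
\end{proof}

\subsection{Core estimate: a bounded test function}

Put
\[
B=1+\frac2{1-\varrho},\qquad\lambda=2\sqrt B .
\]
What matters in the following lemma is that the bound on $\|\varphi\|_\infty$ depends only on $\varrho$.

\begin{lemma}\label{lem:freeze}
Fix $L$ and $k\ge1$. Let $m(x,y)\in K_L^\perp$ be equivariant, with $\EQ\|m(Y_0,Y_k)\|^2<\infty$ and $\sum_yP^k(x,y)m(x,y)=0$ for all $x\in A$. Write $m_i=m(Y_{(i-1)k},Y_{ik})$. For every $R>0$ and $n\ge1$ there is a random $\varphi\in K_L^\perp$ with $\|\varphi\|_\infty\le\lambda+2$, $\EQ\|\varphi\|^2\le n$, and
\[
\EQ\Big\langle\varphi,\sum_{i=1}^nm_i\Big\rangle\ \ge\ \frac{nR}2\,\Q\big(R\le\|m_1\|<2R\big).
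\]
\end{lemma}

\begin{proof}
Let $p=\Q(R\le\|m_1\|<2R)$. Let $\mathcal F_i$ be generated by the configuration and $Y_0,\dots,Y_{ik}$, so that the $m_i$ are martingale differences. Put
\[
w_i=\frac{m_i}{\|m_i\|}\,\one\{R\le\|m_i\|<2R\},\qquad v_i=w_i-\EQ[w_i\mid\mathcal F_{i-1}] .
\]
Then $\|v_i\|\le2$ and $\EQ\|v_i\|^2\le p$.

Start from $\varphi_0=0$. Given $\varphi_i$, let $F_i=\{\gamma:|\varphi_i(\gamma)|\ge\lambda\}$ be the set of \emph{frozen} coordinates. Let $\Pi_i$ be the orthogonal projection onto $\{f\in K_L^\perp:f=0\text{ on }F_i\}$, and put
\[
\varphi_{i+1}=\varphi_i+\Pi_iv_{i+1}.
\]
A frozen coordinate never changes again. So the sets $F_i$ increase, the projections $\Pi_i$ decrease, and $\|\varphi_i\|_\infty\le\lambda+2$. We take $\varphi=\varphi_n$.

Since $\Pi_i$ is $\mathcal F_i$-measurable, $(\varphi_i)$ is a martingale. Therefore
\begin{equation}\label{eq:frozen}
\EQ\|\varphi\|^2\le np,\qquad\EQ|F_n|\le np/\lambda^2 .
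\end{equation}
By orthogonality of martingale differences,
\begin{equation}\label{eq:gain}
\begin{aligned}
\EQ\Big\langle\varphi,\sum_im_i\Big\rangle
&=\sum_i\EQ\ip{\Pi_{i-1}v_i}{m_i}
=\sum_i\EQ\ip{\Pi_{i-1}w_i}{m_i}\\
&=\sum_i\EQ\big[\|m_i\|\,\|\Pi_{i-1}w_i\|^2\big]
\ \ge\ R\sum_i\EQ\|\Pi_nw_i\|^2 .
\end{aligned}
\end{equation}

It remains to see that freezing loses little. The projection $\Xi=\Pi_0-\Pi_n$ has rank at most $|F_n|$. As $w_i\in K_L^\perp$, we have $\|\Pi_nw_i\|^2=\|w_i\|^2-\|\Xi w_i\|^2$. The Cauchy--Schwarz inequality for Hilbert--Schmidt operators gives
\[
\sum_i\|\Xi w_i\|^2=\operatorname{tr}\Big(\Xi\sum_iw_i\otimes w_i\Big)\le|F_n|^{1/2}\Big(\sum_{i,j}\ip{w_i}{w_j}^2\Big)^{1/2}.
\]
By Lemma~\ref{lem:decorrelate}(2), $\EQ\ip{w_i}{w_j}^2\le\varrho^{(j-i-1)k}p$ for $i<j$. So the last double sum has mean at most $Bnp$. With \eqref{eq:frozen},
\[
\EQ\sum_i\|\Xi w_i\|^2\le np\sqrt B/\lambda=np/2 .
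\]
Thus $\sum_i\EQ\|\Pi_nw_i\|^2\ge np/2$, and \eqref{eq:gain} finishes the proof.
\end{proof}

\subsection{Tightness}

We now use zero speed. It implies that along $k$ steps of the walk, $c$ is close to a gradient, uniformly in $k$.

\begin{lemma}\label{lem:gradient}
For every $\eta>0$ there is $R_0$ with the following property. For every $k\ge1$ there is a field $\chi$ with
\[
\Q\big(\|c(Y_0,Y_k)+\chi(Y_k)-\chi(Y_0)\|>R_0\big)\le\eta .
\]
\end{lemma}

\begin{proof}
Fix $k$ and $L$, and write $d_i=d_G(Y_{(i-1)k},Y_{ik})$. By \eqref{eq:zero} we can choose $N\ge L$ with $(L+D)\,\EQ[d_1;\,d_1>N]\le1$. Put
\[
b(x,y)=(I-\Theta_L)\,c(x,y)\,\one\{d_G(x,y)\le N\},
\]
which is bounded by \eqref{eq:lip}. Let $\beta(x)=\sum_yP^k(x,y)b(x,y)$. By Lemma~\ref{lem:decorrelate}(1), the series $\chi=\sum_{j\ge0}P^{jk}\beta$ converges to a field with values in $K_L^\perp$ and $\|\chi\|_\Q<\infty$. Then
\[
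m(x,y)=b(x,y)+\chi(y)-\chi(x)
\]
satisfies the hypotheses of Lemma~\ref{lem:freeze}. Let $\varphi$ be given by that lemma, for some $R$ and $n$.

Write $b_i=b(Y_{(i-1)k},Y_{ik})$. By \eqref{eq:defect}, the sum $\sum_{i\le n}c(Y_{(i-1)k},Y_{ik})$ is within $\ell^1$ distance $Dn$ of $c(Y_0,Y_{nk})$. Since $\varphi\in K_L^\perp$, it follows from \eqref{eq:lip} that
\[
\Big\langle\varphi,\sum_{i=1}^nb_i\Big\rangle\le(\lambda+2)\Big(Dn+(L+D)\,d_G(Y_0,Y_{nk})+(L+D)\sum_{i=1}^nd_i\one\{d_i>N\}\Big).
\]
By \eqref{eq:zero} and the choice of $N$, the right side has mean at most $(\lambda+2)(D+1)n+o(n)$. Also $\sum_im_i-\sum_ib_i=\chi(Y_{nk})-\chi(Y_0)$, and the inner product of this vector with $\varphi$ has mean at most $2\sqrt n\,\|\chi\|_\Q$. Comparing with Lemma~\ref{lem:freeze} and letting $n\to\infty$, we get
\[
R\,\Q\big(R\le\|m_1\|<2R\big)\le C:=2(\lambda+2)(D+1).
\]
Summing over dyadic ranges gives $\Q(\|m_1\|\ge R)\le2C/R$ for all $R>0$. The constant $C$ depends on neither $k$ nor $L$.

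By Lemma~\ref{lem:long}, $b(Y_0,Y_k)\to c(Y_0,Y_k)$ almost surely as $L\to\infty$. Choose $L$ so that the two are within distance $1$ with probability at least $1-\eta/2$. The lemma then holds with $R_0=1+4C/\eta$.
\end{proof}

The field $\chi$ depends on $k$, and we have no bound on it that is uniform in $k$. The spectral gap lets us remove it anyway.

\begin{lemma}\label{lem:tight}
There is $R$ such that $\Q(\|c(Y_0,Y_k)\|>R)\le2/5$ for all large $k$.
\end{lemma}

\begin{proof}
Let $\eta=1/20$, and take $R_0$ from Lemma~\ref{lem:gradient}. Choose $j$ with $100\varrho^j\le\eta$, and then $R_1$ with $\Q(\|c(Y_0,Y_j)\|>R_1)\le\eta$. Let $k\ge j$, with $\chi$ as in Lemma~\ref{lem:gradient}. Abbreviate $c=c(Y_0,Y_k)$, $\chi_0=\chi(Y_0)$ and $\chi_k=\chi(Y_k)$. Let $\xi=\chi_0/\|\chi_0\|$, with $\xi=0$ if $\chi_0=0$.

By Lemma~\ref{lem:decorrelate}(2) and Markov's inequality, each of the events
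\[
|\ip\xi{\chi_k}|\le\tfrac1{10}\|\chi_k\|,\qquad
|\ip\xi{c(Y_j,Y_k)}|\le\tfrac1{10}\|c(Y_j,Y_k)\|
\]
has probability at least $1-\eta$. So do the events $\|c(Y_0,Y_j)\|\le R_1$ and $\|c+\chi_k-\chi_0\|\le R_0$. When all four occur, $\|c-c(Y_j,Y_k)\|\le R_1+D$, and
\[
\|\chi_0\|-\tfrac1{10}\|\chi_k\|-R_0\ \le\ \ip\xi c\ \le\ \tfrac1{10}\|c\|+2(R_1+D).
\]
With $R_2=R_0+2(R_1+D)$, this gives $\|\chi_0\|\le\frac1{10}(\|\chi_k\|+\|c\|)+R_2$.

Reversing time gives the same inequality with $\chi_0$ and $\chi_k$ exchanged. The fourth event is symmetric under reversal, so both inequalities hold with probability at least $1-7\eta$. Adding them, we obtain
\[
\|c\|\le\|\chi_0\|+\|\chi_k\|+R_0\le\tfrac29\|c\|+\tfrac{29}9R_2 ,
\]
and so $\|c\|\le5R_2$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}

Suppose that $\|q(g^n)\|\to\infty$. We contradict Lemma~\ref{lem:tight} by a version of Ottaviani's maximal inequality. Write $N(x,y)=\|c(x,y)\|$. This function is symmetric, and $N(x,z)\le N(x,y)+N(y,z)+D$. Let $\mathbf P_x$ and $\mathbf E_x$ refer to the chain $Y$ started at $x$ in a fixed configuration.

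Let $\tau$ be an independent time with $\Pr(\tau=k)=\varepsilon(1-\varepsilon)^k$ for $k\ge0$. With $R$ from Lemma~\ref{lem:tight}, put
\[
f_\varepsilon(x)=\mathbf P_x\big(N(x,Y_\tau)>R\big).
\]
Then $\limsup_{\varepsilon\to0}\EQ f_\varepsilon(Y_0)\le2/5$. By weak compactness and Mazur's lemma, there are convex combinations of the $f_\varepsilon$, with $\varepsilon$ tending to $0$, that converge almost surely at every vertex of $A$. The limit $f$ is invariant, and $\EQ f(Y_0)\le2/5$. So the set
\[
A'=\{x\in A:f(x)<1/2\}
\]
contains the root with positive probability. Let $\sigma$ be the first time $t\ge0$ at which $Y_t\in A'$ and $N(Y_0,Y_t)>2R+D$.

We claim that $\sigma<\infty$ almost surely when $Y_0\in A'$. Apply Poincar\'e recurrence to the action of $g$ on configurations. Almost surely, for every $x=(\gamma,j)\in A'$, the vertex $(\gamma g^n,j)$ belongs to $A'$ for infinitely many $n\geq 1$. Its $N$-distance from $x$ is $\|q(g^n)\|$, which tends to infinity. Since $Y$ is irreducible,
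\[
p(x)=\mathbf P_x\big(Y_t\in A'\text{ and }N(x,Y_t)>4R+3D\text{ for some }t\ge0\big)
\]
is positive for all $x\in A'$. By Poincar\'e recurrence for the stationary chain, a walk that starts in $A'$ has $Y_t\in A'$ and $p(Y_t)\ge p(Y_0)/2$ for infinitely many $t$. By L\'evy's zero--one law it almost surely visits two vertices of $A'$ at $N$-distance more than $4R+3D$ from each other. One of them is at $N$-distance more than $2R+D$ from $Y_0$. This proves the claim.

If $\sigma\le\tau$ and $N(Y_\sigma,Y_\tau)\le R$, then $N(Y_0,Y_\tau)>R$. As $\tau$ is memoryless, the strong Markov property gives, for $x\in A'$,
\[
f_\varepsilon(x)\ge\mathbf E_x\big[(1-\varepsilon)^\sigma(1-f_\varepsilon(Y_\sigma))\big]\ge\mathbf E_x(1-\varepsilon)^\sigma-\mathbf E_xf_\varepsilon(Y_\sigma).
\]
Passing to the convex combinations and then to the limit, we get $f(x)+\mathbf E_xf(Y_\sigma)\ge1$. But $x$ and $Y_\sigma$ both lie in $A'$, where $f<1/2$. This contradiction proves the proposition. \qed

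\section{Symmetric spaces}

By Borel's theorem \cite{Borel}, $\Isom^\circ(\M)$ contains a torsion-free cocompact lattice $\Gamma$. Fix a bounded Borel fundamental domain $\mathcal D$, a Borel linear order on it, and a point $o\in\mathcal D$. An invariant graph in $\M$ becomes an invariant graph over $\Gamma$ when we name its vertices in $\gamma\mathcal D$ as $(\gamma,1),(\gamma,2),\dots$ in the translated order. The two notions of finite mean degree agree.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
In rank one, $\Gamma$ is a non-elementary hyperbolic group. The statement about the speed is Theorem~\ref{thm:group} with $H=G$.

The time constant is invariant under the translations along the geodesic $(x_t)$. By Moore's ergodicity theorem \cite{Moore} it is then invariant under $\Isom^\circ(\M)$, up to null sets. If $\mu=0$ with positive probability, we may therefore condition on this event and keep an invariant graph of finite mean degree. In rank one, $\Isom^\circ(\M)$ is transitive on pairs of points at a given distance. So $\E T(x,y)=\theta(\dM(x,y))$ for a function $\theta$, which satisfies $\theta(r)\le r$ and $\theta(r)=o(r)$.

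Let $H$ be a Cayley graph of $\Gamma$ for a finite generating set, on the new vertices $(\gamma,0)$. Let $G'$ be the union of $G$ and $H$, together with an edge from each vertex $x$ of $G$ to $(\bar x,0)$. This is an invariant graph over $\Gamma$ of finite mean degree. A stretch of length $l$ in $\M$ can be followed in $H$ using $O(l+1)$ edges, so
\[
d_{G'}\big((e,0),(\gamma,0)\big)\le C\big(T(o,\gamma o)+1\big)
\]
for a deterministic $C$. Simple random walk $(\gamma_n)$ on $H$ is independent of $G$, and $\dM(o,\gamma_no)=O(n)$. Hence $\E\,d_{G'}((e,0),(\gamma_n,0))=o(n)$. This contradicts Theorem~\ref{thm:group} for $H\subset G'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $V(R)$ be the volume of a ball of radius $R$ in $\M$. If $\M$ has rank $r$, then $V(R)$ is comparable to $R^{(r-1)/2}e^{aR}$ for $R\ge1$, where $a>0$ is a constant \cite{Knieper}. For $r\ge2$ it follows that
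\begin{equation}\label{eq:rank}
\lim_{R\to\infty}\frac{V(2R+\ell)}{V(R)^2}=0\qquad\text{for each fixed }\ell .
\end{equation}

The vertices of $G$ are the points of independent Poisson processes $\mathcal P_0,\mathcal P_1,\dots$ with intensities $\lambda_0=1,\lambda_1,\dots$, and those of $\mathcal P_k$ have \emph{level} $k$. For $k\ge1$, join each vertex of level $k-1$ to the nearest vertex of level $k$, its \emph{parent}. Also join any two vertices of level $k$ at distance at most $2R_k+\ell_k$. Let $G_k$ be the subgraph on the levels up to $k$, and write $u_k(x)$ for the ancestor of $x$ at level $k$, with $u_k(x)=x$ if $x$ has level $k$.

We choose the parameters inductively. The graph $G_{k-1}$ is locally finite and its vertices have finite intensity. So we can choose $\ell_k\ge k^3$ such that the vertices $x$ of $G_{k-1}$ that fail the following condition have intensity at most $2^{-k}$:
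\begin{enumerate}
\item[(a)] the ball of radius $k^2+k$ about $x$ in $G_{k-1}$ lies within distance $\ell_k/3$ of $x$ in $\M$.
\end{enumerate}
Next put $\lambda_k=k/V(R_k)$. By \eqref{eq:rank} we can take $R_k$ so large that $\lambda_k\le\lambda_{k-1}/2$ and
\begin{equation}\label{eq:cheap}
\lambda_k^2\,V(2R_k+\ell_k)\le\lambda_{k-1}.
\end{equation}
The expected sum of the degrees of the vertices of level at least $k$ is then $O(2^{-k})$ per unit volume. In particular $G$ has finite mean degree.

Call a vertex $x$ of level less than $k$ \emph{$k$-good} if it satisfies (a) and
\begin{enumerate}
\item[(b)] $\dM(u_{k-1}(x),u_k(x))\le R_k$.
\end{enumerate}
Given $G_{k-1}$, condition (b) fails with probability $e^{-k}$. By the Borel--Cantelli lemma, almost surely every vertex is $k$-good for all large $k$. If $x$ and $y$ are $k$-good and $\dM(x,y)\le\ell_k/3$, then $\dM(u_k(x),u_k(y))\le2R_k+\ell_k$. These two ancestors are equal or adjacent, so
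\begin{equation}\label{eq:short}
d_G(x,y)\le2k+1 .
\end{equation}
It follows that $G$ is connected.

Run the walk under the rooted law of Section~\ref{sec:prelim}, with $H=G$ and $A=V(G)$. By stationarity, it visits a level $k$ or higher in its first $k^2$ steps with probability $O(k^22^{-k})$. Also by stationarity, $X_0$ and $X_{k^2}$ are both $k$-good with probability tending to $1$. If they are, and the walk stays below level $k$, then (a) gives $\dM(X_0,X_{k^2})\le\ell_k/3$, and \eqref{eq:short} applies. So $d_G(X_0,X_{k^2})/k^2\to0$ in probability, and $s=0$.

Finally, consider the points of $\mathcal P_0$ nearest to $x_0$ and to $x_{\ell_k/4}$. With probability tending to $1$, they are $k$-good and lie within distance $k$ of $x_0$ and $x_{\ell_k/4}$ respectively. For large $k$, \eqref{eq:short} then gives $T(x_0,x_{\ell_k/4})\le4k+1=o(\ell_k)$. Hence $\mu=0$.
\end{proof}

\begin{remark}\label{rem:sharp}
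The rank was used only to obtain \eqref{eq:cheap}, and the proof that $\mu=0$ does not use \eqref{eq:cheap}. Without it, the construction gives a connected, locally finite invariant graph with $\mu=0$ in every symmetric space of noncompact type. So the statement about $\mu$ in Theorem~\ref{thm:main}(1) needs finite mean degree.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AL} D.~Aldous and R.~Lyons, \emph{Processes on unimodular random networks}, Electron. J. Probab. 12 (2007), 1454--1508.

\bibitem{AHNR} O.~Angel, T.~Hutchcroft, A.~Nachmias and G.~Ray, \emph{Hyperbolic and parabolic unimodular random maps}, Geom. Funct. Anal. 28 (2018), 879--942.

\bibitem{BC} I.~Benjamini and N.~Curien, \emph{Ergodic theory on stationary random graphs}, Electron. J. Probab. 17 (2012), no.~93.

\bibitem{BLS} I.~Benjamini, R.~Lyons and O.~Schramm, \emph{Percolation perturbations in potential theory and random walks}, in Random walks and discrete potential theory (Cortona, 1997), Cambridge Univ. Press, 1999, 56--84.

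\bibitem{BPP} I.~Benjamini, E.~Paquette and J.~Pfeffer, \emph{Anchored expansion, speed, and the hyperbolic Poisson Voronoi tessellation}, arXiv:1409.4312. Published as \emph{Anchored expansion, speed and the Poisson--Voronoi tessellation in symmetric spaces}, Ann. Probab. 46 (2018), 1917--1956.

\bibitem{BB} E.~Bevilacqua and L.~Bowen, \emph{Metric criteria for fixed price of countable groups}, preprint, 2025.

\bibitem{Biskup} M.~Biskup, \emph{On the scaling of the chemical distance in long-range percolation models}, Ann. Probab. 32 (2004), 2938--2977.

\bibitem{BH} M.~Bj\"orklund and T.~Hartnick, \emph{Biharmonic functions on groups and limit theorems for quasimorphisms along random walks}, Geom. Topol. 15 (2011), 123--143.

\bibitem{Borel} A.~Borel, \emph{Compact Clifford--Klein forms of symmetric spaces}, Topology 2 (1963), 111--122.

\bibitem{CLP} M.~Carrasco, P.~Lessa and E.~Paquette, \emph{A Furstenberg type formula for the speed of distance stationary sequences}, arXiv:1710.00733.

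\bibitem{DGO} F.~Dahmani, V.~Guirardel and D.~Osin, \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. 245 (2017), no.~1156.

\bibitem{DHH} M.~Deijfen, R.~van der Hofstad and G.~Hooghiemstra, \emph{Scale-free percolation}, Ann. Inst. Henri Poincar\'e Probab. Stat. 49 (2013), 817--838.

\bibitem{FMW} M.~Fr\k{a}czyk, S.~Mellick and A.~Wilkens, \emph{Poisson--Voronoi tessellations and fixed price in higher rank}, arXiv:2307.01194.

\bibitem{Gaboriau} D.~Gaboriau, \emph{Invariants $\ell^2$ de relations d'\'equivalence et de groupes}, Publ. Math. Inst. Hautes \'Etudes Sci. 95 (2002), 93--150.

\bibitem{HO} M.~Hull and D.~Osin, \emph{Induced quasicocycles on groups with hyperbolically embedded subgroups}, Algebr. Geom. Topol. 13 (2013), 2635--2665.

\bibitem{Knieper} G.~Knieper, \emph{On the asymptotic geometry of nonpositively curved manifolds}, Geom. Funct. Anal. 7 (1997), 755--782.

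\bibitem{LM} S.~Lovett and R.~Meka, \emph{Constructive discrepancy minimization by walking on the edges}, SIAM J. Comput. 44 (2015), 1573--1582.

\bibitem{LP} R.~Lyons and Y.~Peres, \emph{Probability on trees and networks}, Cambridge Univ. Press, 2016.

\bibitem{MMS} I.~Mineyev, N.~Monod and Y.~Shalom, \emph{Ideal bicombings for hyperbolic groups and applications}, Topology 43 (2004), 1319--1344.

\bibitem{Moore} C.~C.~Moore, \emph{Ergodicity of flows on homogeneous spaces}, Amer. J. Math. 88 (1966), 154--178.

\bibitem{Osin} D.~Osin, \emph{Acylindrically hyperbolic groups}, Trans. Amer. Math. Soc. 368 (2016), 851--888.

\bibitem{Paquette} E.~Paquette, \emph{Distributional lattices on Riemannian symmetric spaces}, arXiv:1707.00308.

\bibitem{Sakamoto} K.~Sakamoto, \emph{Singularity of harmonic measure on Poisson--Voronoi tessellations in hyperbolic spaces}, arXiv:2610.40067.

\bibitem{Thom} A.~Thom, \emph{Low degree bounded cohomology and $L^2$-invariants for negatively curved groups}, Groups Geom. Dyn. 3 (2009), 343--358.

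\bibitem{Virag} B.~Vir\'ag, \emph{Anchored expansion and random walk}, Geom. Funct. Anal. 10 (2000), 1588--1605.

\end{thebibliography}

\end{document}
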